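\documentclass[notitlepage, 12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\phi{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\normal}{\triangleleft}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\proofpart}[2]{\smallskip\noindent\textbf{#1:} \emph{#2}\quad}

\begin{document}

\title{A short proof of the uniqueness\\ of the smallest embedding cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
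\maketitle

\begin{abstract}
Using maximal subgroups and Zorn's lemma, we show that any two smallest
embedding covers of a profinite group are isomorphic.
\end{abstract}

\section*{Introduction}

This note gives an elementary, self-contained proof that the smallest
embedding cover of an arbitrary profinite group is unique
(Definition~\ref{def:embedding} and Theorem~\ref{thm:main}).
Embedding covers go back to Haran and Lubotzky \cite{HL}.
Chatzidakis \cite{Ch} deduced the theorem from the uniqueness of prime models
of $\omega$-stable theories, and Lee \cite{L} extended her method to sorted
profinite groups. Fried and Jarden \cite[Problem~36.2.25]{FJ} asked for a
proof within group theory. Haran \cite{H2} found one. It rests on his
classification of epimorphisms by fundaments \cite{H1}, which involves simple
modules and their second cohomology.

To describe our approach we need a few conventions.

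Groups are profinite, subgroups are closed, and homomorphisms are continuous.
A \textbf{maximal subgroup} is a maximal proper open subgroup; every proper
subgroup lies in one. A \textbf{cover} of $G$ is an epimorphism, written
$\eta\colon H\onto G$. It \textbf{dominates} a cover $\eta'\colon H'\onto G$
if $\eta=\eta'\circ\psi$ for some epimorphism $\psi\colon H\onto H'$, which we
then call a \textbf{lift} of $\eta$. The two covers are \textbf{isomorphic} if
$\psi$ can be chosen bijective.

Given smallest embedding covers $E\onto G$ and $E'\onto G$, we lift the
identity of $G$, back and forth, to isomorphisms $E/X\to E'/X'$ with ever
smaller $X$ and $X'$. A further step is possible whenever $X$ and $X'$ are
\textbf{tame} (Definition~\ref{def:tame}). This is a finiteness condition on
maximal subgroups. The difficulty is that an intersection of tame subgroups
need not be tame. We therefore construct an auxiliary \textbf{tight} embedding
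cover (Proposition~\ref{prop:tight}). It carries a large family of tame
subgroups that is closed under intersections. As it dominates both given
covers, we can map this family into $E$ and $E'$, and let the back-and-forth
run along the images.

The outline is borrowed from model theory. Ressayre compared constructible
models by going back and forth through closed subsets of their constructions,
and Shelah transferred such subsets to an arbitrary prime model; see
\cite{Sh}. Tightness is a variant of the compactness of cartesian squares and
fiber products \cite{FH,H1}, and tameness takes the place of the basic covers
of \cite{H2}. Lemma~\ref{lem:minimal} is a form of
\cite[Proposition~2.12]{H1}, and the lifting argument in Lemma~\ref{lem:lift}
is that of \cite[Definition~2.4]{H2}; both are proved here in full. What we
add is the formulation by maximal subgroups. It makes tightness a condition of
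finite character, and it makes the passage of tameness to quotients immediate
(compare \cite[Proposition~3.6]{H2}). Unlike \cite{H2}, we neither need nor
compute any invariants of the cover.

\section{Preliminaries}

\begin{Remark}\label{rem:compact}
Let $(N_i)_{i\in I}$ be a nonempty downward directed family of normal
subgroups of $H$, with intersection $N$. We use three standard consequences of
compactness:
\begin{itemize}
\item[(a)] An open subgroup of $H$ that contains $N$ contains some $N_i$.
\item[(b)] $f(N)=\bigcap_i f(N_i)$ for every $f\colon H\onto H'$.
\item[(c)] $H/N=\varprojlim_i H/N_i$.
\end{itemize}
\end{Remark}

\begin{Lemma}\label{lem:minimal}
Let $\gamma\colon E\onto B$ have kernel $U$, and let $\alpha\colon B\onto A$
be such that $\Ker\alpha$ is a minimal normal subgroup of $B$. Let $L\normal E$
be contained in $\Ker(\alpha\circ\gamma)$, and suppose that the induced map
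$E/L\onto A$ does not dominate $\alpha$. Then every maximal subgroup $M$ of
$E$ that contains $L\cap U$ contains $L$ or $U$.
\end{Lemma}

\begin{proof}
Otherwise $ML=MU=E$. Then $\gamma(M)=B$, so $\gamma(M\cap L)$ is a normal
subgroup of $B$ contained in $\Ker\alpha$. If it were trivial, $\gamma|_M$
would induce a lift $E/L\cong M/(M\cap L)\onto B$ of $E/L\onto A$. Hence
$\gamma(M\cap L)=\Ker\alpha\ge\gamma(L)$. This gives
$L=(M\cap L)(L\cap U)\le M$, a contradiction.
\end{proof}

\section{Embedding covers and tight covers}

\begin{Definition}[{\cite[Definition~27.4.3]{FJ}}]\label{def:embedding}
A group $E$ has the \textbf{embedding property} if, whenever $B$ is a finite
quotient of $E$, every $\phi\colon E\onto A$ dominates every
$\alpha\colon B\onto A$. In this case a cover $E\onto G$ is called an
\textbf{embedding cover}. It is a \textbf{smallest embedding cover} if, in
addition, all embedding covers of $G$ dominate it.
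\end{Definition}

Every $G$ has a smallest embedding cover \cite[Proposition~27.4.5]{FJ}. The
proof of uniqueness does not use this fact.

\begin{Definition}\label{def:tight}
Let $K\normal E$. For a set $J$ of open normal subgroups of $E$ put
\[
K_J=K\cap\bigcap_{U\in J}U ;
\]
in particular, $K_\emptyset=K$. A set $\calU$ of open normal subgroups of $E$
is \textbf{tight for $K$} if every finite $J\subseteq\calU$ satisfies:
\begin{itemize}
\item[$(*)$] each maximal subgroup of $E$ that contains $K_J$ contains $K$ or
a member of $J$.
\end{itemize}
By Remark~\ref{rem:compact}(a), $(*)$ then holds for all $J\subseteq\calU$.
A cover with kernel $K$ is \textbf{tight} if there is a set $\calU$, tight for
$K$, with $K_\calU=1$.
\end{Definition}

As in the usual existence proof (cf.\ \cite[Construction~2.7]{H2}), we obtain
the embedding property by adjoining solutions of embedding problems with
minimal kernel.

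\begin{Proposition}\label{prop:tight}
Every embedding cover $\eps\colon E\onto G$ dominates a tight embedding cover.
\end{Proposition}

\begin{proof}
Let $K=\Ker\eps$. The empty set is tight for $K$, and tightness is a condition
on finite subsets. So Zorn's lemma gives a maximal set $\calU$ that is tight
for $K$. Put $N=K_\calU$ and $P=E/N$, and let $\rho\colon E\onto P$ be the
quotient map. The groups $U/N$, for $U\in\calU$, show that the induced cover
$P\onto G$ is tight. We claim that $P$ has the embedding property.

If not, there are a finite quotient $B$ of $P$ and epimorphisms
$\phi\colon P\onto A$ and $\alpha\colon B\onto A$ such that $\phi$ does not
dominate $\alpha$. Choose them with $|\Ker\alpha|$ least. Then $\Ker\alpha$ is
a minimal normal subgroup of $B$. Indeed, it is not trivial, and given
$C\normal B$ with $1<C<\Ker\alpha$ we could lift $\phi$ first to $B/C$ and
then to $B$.

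The embedding property of $E$ gives $\gamma\colon E\onto B$ with
$\alpha\circ\gamma=\phi\circ\rho$. Put $U=\Ker\gamma$ and
$V=\Ker(\alpha\circ\gamma)$. Then $N\le V$, whereas $N\not\le U$, because
$\phi$ does not dominate $\alpha$. By Remark~\ref{rem:compact}(a) there is a
finite $F\subseteq\calU$ with $K_F\le V$. Let
\[
U^*=U\cap\bigcap_{W\in F}W .
\]
As $N\not\le U^*$, we have $U^*\notin\calU$. We obtain a contradiction by
showing that $\calU\cup\{U^*\}$ is tight for $K$.

Let $J\subseteq\calU$ be finite and let $M$ be a maximal subgroup of $E$ that
contains
\[
K_{J\cup\{U^*\}}=L\cap U,\qquad\text{where } L=K_{J\cup F}.
\]
We have $N\le L\le V$. Thus $\phi$ factors through $E/L\onto A$, so the latter
map does not dominate $\alpha$ either. By Lemma~\ref{lem:minimal}, $M$
contains $U$ or $L$. In the second case $(*)$ shows that $M$ contains $K$ or a
member of $J\cup F$. Now $U$ and all members of $F$ contain $U^*$. So in both
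cases $M$ contains $K$ or a member of $J\cup\{U^*\}$.
\end{proof}

\section{Tame subgroups}

\begin{Definition}\label{def:tame}
A normal subgroup $L$ of $H$ is \textbf{tame} (in $H$) if, for every open
subgroup $X$ of $L$, only finitely many maximal subgroups of $H$ contain $X$
but not $L$.
\end{Definition}

\begin{Lemma}\label{lem:tame}
\leavevmode
\begin{itemize}
\item[(a)] If $L$ is tame in $H$, then so is every $L_0\normal H$ that is open
in $L$.
\item[(b)] If $L$ is tame in $H$ and $f\colon H\onto H'$, then $f(L)$ is tame
in $H'$.
\item[(c)] If $\calU$ is tight for $K\normal H$ and $K_\calU=1$, then $K_J$ is
tame in $H$ for every $J\subseteq\calU$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) An open subgroup of $L_0$ is open in $L$, and a subgroup that does not
contain $L_0$ does not contain $L$.

(b) Let $X$ be open in $f(L)$. If a maximal subgroup $M$ of $H'$ contains $X$
but not $f(L)$, then the maximal subgroup $f^{-1}(M)$ of $H$ contains the open
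subgroup $L\cap f^{-1}(X)$ of $L$, but not $L$. This leaves finitely many
possibilities for $M$.

(c) Let $X$ be open in $K_J$. As $K_\calU=1$, Remark~\ref{rem:compact}(a),
applied in $K_J$, gives a finite $F\subseteq\calU$ with $K_{J\cup F}\le X$.
Let $M$ be a maximal subgroup of $H$ that contains $X$ but not $K_J$. Then $M$
contains neither $K$ nor a member of $J$. By $(*)$ for $J\cup F$, it contains
a member of $F$. Each of the finitely many members of $F$ is open, and hence
lies in only finitely many subgroups of $H$.
\end{proof}

\begin{Lemma}\label{lem:lift}
Suppose that $E$ has the embedding property and that every finite quotient of
$H$ is a quotient of $E$. Let $L$ be tame in $H$ and let $X\normal H$ be open
in $L$. Then every $\phi\colon E\onto H/L$ has a lift $\psi\colon E\onto H/X$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:tame}(b) we may replace $H$ by $H/X$ and assume that $X=1$.
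Then $L$ is finite, and only finitely many maximal subgroups of $H$ do not
contain $L$. Choose an open $U\normal H$ that lies in all of them and
satisfies $U\cap L=1$. The square of quotient maps
\begin{equation}\label{eq:square}
\xymatrix{
H \ar@{->>}[r] \ar@{->>}[d] & H/L \ar@{->>}[d] \\
H/U \ar@{->>}[r] & H/UL
}
\end{equation}
identifies $H$ with the fiber product of $H/U$ and $H/L$ over $H/UL$. By the
embedding property there is $\gamma\colon E\onto H/U$ that induces the same
map $E\onto H/UL$ as $\phi$. Hence there is a homomorphism $\psi\colon E\to H$
that induces both $\gamma$ and $\phi$. In particular, $\psi(E)U=\psi(E)L=H$.
Every maximal subgroup of $H$ contains $U$ or $L$, so none contains $\psi(E)$.
Thus $\psi$ is surjective.
\end{proof}

We say that an isomorphism $E/Z\to E'/Z'$ \textbf{extends} an isomorphism
$E/X\to E'/X'$ if $Z\le X$, $Z'\le X'$, and the two isomorphisms commute with
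the quotient maps.

\begin{Corollary}\label{cor:step}
Let $E$ and $E'$ have the embedding property and the same finite quotients.
Let $\theta\colon E/X\to E'/X'$ be an isomorphism, with $X$ and $X'$ tame. Let
$Y\normal E$ be open in $X$ and let $Y'\normal E'$ be open in $X'$. Then
$\theta$ extends to an isomorphism $E/Z\to E'/Z'$, with $Z$ open in $Y$ and
$Z'$ open in $Y'$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:lift}, the composition $E\onto E/X\to E'/X'$ has a lift
$E\onto E'/Y'$. Its kernel $W$ is open in $X$, since $X/W\cong X'/Y'$. So $W$
is tame, by Lemma~\ref{lem:tame}(a). The induced isomorphism
$\sigma\colon E/W\to E'/Y'$ extends $\theta$.

The group $Z=W\cap Y$ is open in both $W$ and $Y$. The same argument, with $E$
and $E'$ interchanged, extends $\sigma^{-1}$ to an isomorphism $E'/Z'\to E/Z$,
with $Z'$ open in $Y'$. Its inverse is as required.
\end{proof}

\section{Uniqueness}

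\begin{Theorem}\label{thm:main}
Let $\eps\colon E\onto G$ and $\eps'\colon E'\onto G$ be smallest embedding
covers of a profinite group $G$. Then there is an isomorphism
$\theta\colon E\to E'$ with $\eps'\circ\theta=\eps$.
\end{Theorem}

\begin{proof}
The two covers dominate each other, so $E$ and $E'$ have the same finite
quotients. Proposition~\ref{prop:tight} gives a tight embedding cover
$\pi\colon P\onto G$. Let $K=\Ker\pi$ and let $\calU$ be tight for $K$, with
$K_\calU=1$. As $\eps$ and $\eps'$ are smallest, there are $f\colon P\onto E$
and $f'\colon P\onto E'$ with $\eps\circ f=\pi=\eps'\circ f'$. For
$J\subseteq\calU$ put
\[
L_J=f(K_J),\qquad L'_J=f'(K_J).
\]
These groups are tame, by Lemma~\ref{lem:tame}(c),(b), and they are trivial
for $J=\calU$. Moreover, $L_\emptyset=\Ker\eps$ and $L'_\emptyset=\Ker\eps'$,
so the identity of $G$ gives an isomorphism
$\theta_0\colon E/L_\emptyset\to E'/L'_\emptyset$.

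Let $\calS$ be the set of pairs $(J,\theta)$, where $J\subseteq\calU$ and
$\theta\colon E/X\to E'/X'$ is an isomorphism that extends $\theta_0$, with
$X\normal E$ open in $L_J$ and $X'\normal E'$ open in $L'_J$. It contains
$(\emptyset,\theta_0)$. Write $(J,\theta)<(J^*,\theta^*)$ if
\[
J\subsetneq J^*,\qquad L_{J^*}\le X,\qquad L'_{J^*}\le X',
\qquad\text{and $\theta^*$ extends $\theta$.}
\]
This is a strict partial order on $\calS$.

\proofpart{Part A}{$\calS$ has a maximal element.}
By Zorn's lemma it suffices to bound a nonempty chain
$(J_i,\ \theta_i\colon E/X_i\to E'/X'_i)_{i\in I}$ that has no largest
element. Put $J=\bigcup_i J_i$. For each $i$ there is $j$ with
$J_i\subsetneq J_j$ and $L_{J_j}\le X_i\le L_{J_i}$. Hence, by
Remark~\ref{rem:compact}(b),
\[
\bigcap_i X_i=\bigcap_i L_{J_i}=f\Big(\bigcap_i K_{J_i}\Big)=L_J .
\]
Likewise $\bigcap_i X'_i=L'_J$. By Remark~\ref{rem:compact}(c), the inverse
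limit of the $\theta_i$ is an isomorphism $\theta\colon E/L_J\to E'/L'_J$. The
pair $(J,\theta)$ lies in $\calS$ and bounds the chain.

\proofpart{Part B}{If $(J,\ \theta\colon E/X\to E'/X')$ is maximal, then
$J=\calU$.}
Suppose not, and let $F$ run through the nonempty finite subsets of
$\calU\smallsetminus J$. The groups $L_{J\cup F}$ are open in $L_J$ and form a
downward directed family. By Remark~\ref{rem:compact}(b) their intersection is
$L_\calU=1$. The same holds in $E'$. So Remark~\ref{rem:compact}(a) gives an
$F$ with $L_{J\cup F}\le X$ and $L'_{J\cup F}\le X'$. By
Lemma~\ref{lem:tame}(a), $X$ and $X'$ are tame. Corollary~\ref{cor:step} now
extends $\theta$ to an isomorphism $\theta^*\colon E/Z\to E'/Z'$, with $Z$
open in $L_{J\cup F}$ and $Z'$ open in $L'_{J\cup F}$. Then
$(J,\theta)<(J\cup F,\theta^*)$, contrary to maximality.

\smallskip
Thus a maximal element has $X=1$ and $X'=1$. Its isomorphism
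$\theta\colon E\to E'$ extends $\theta_0$, which means that
$\eps'\circ\theta=\eps$.
\end{proof}

\section{Examples}

The first example shows why tameness alone does not carry the argument past a
limit step.

\begin{Example}
Let $H=\prod_{n\ge1}\mathbb{Z}/2\mathbb{Z}$. Every open subgroup of $H$ is
tame. The subgroup $L=\langle(1,0,0,\dots)\rangle$ is the intersection of a
descending sequence of open subgroups. Yet it is not tame: it is finite, and
lies in none of the maximal subgroups $\{x\mid x_1=x_n\}$, for $n\ge2$.
\end{Example}

The second one relates tame subgroups to the basic covers of \cite{H2}.

\begin{Example}
Let $\eta\colon H\onto G$ be an \textbf{I-cover}, that is, a cover dominated
by all embedding covers of $G$. By Proposition~\ref{prop:tight} one of these
is tight, so $L=\Ker\eta$ is tame, by Lemma~\ref{lem:tame}. If $L$ is finite,
the proof of Lemma~\ref{lem:lift} provides a cartesian square
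\eqref{eq:square} in which no proper subgroup of $H$ maps onto both $H/U$ and
$H/L$. Here $H/U$ is a finite quotient of the smallest embedding cover of $G$.
Hence every I-cover with finite kernel is basic in the sense of
\cite[Definition~2.4]{H2}. For fundamental covers this is
\cite[Lemma~4.3]{H2}.
\end{Example}

\end{document}
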